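# Linear spectral statistics under arbitrary dependence within samples: a central limit theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for smooth linear spectral statistics of sample covariance matrices, assuming no model for the dependence within a sample. The hypotheses concern only quadratic forms in one sample and the inner product of two samples. For i.i.d. isotropic samples they are necessary and sufficient: asymptotic normality of the traces of the first two powers implies it for every smooth statistic.

## 1. Introduction and results

Let $y_1,\dots,y_n$ be independent random vectors in $\mathbb C^p$ with
$$p=O(n),\qquad Ey_jy_j^*=T,\qquad \|T\|\le\tau .$$
Their laws may depend on $j$ and $n$. Let $\mu_n$ be the Marchenko–Pastur law with ratio $p/n$ and population matrix $T$, and put
$$B=\frac1n\sum_j y_jy_j^*,\qquad X_n(f)=\operatorname{tr}f(B)-p\int f\,d\mu_n .$$
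We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms.

### Known results

**Linear models.** Bai and Silverstein [1] proved the CLT for analytic $f$ when $y_j=T^{1/2}x_j$, the entries being independent with Gaussian fourth moment. Zheng, Bai, Yao and Zhu [2], whose main theorem we improve, allow $y_j=Qx_j$ with infinitely many columns in $Q$. They require $Q$ real unless $Ex^2=0$, and $Q^*Q$ diagonal unless the fourth cumulant vanishes. Najim and Yao [3] need neither restriction for square $Q$, and treat $C^3$ functions when centring by the expectation. Ren, Han, Yang and Chen [4] remove the diagonality condition in separable models. For $T=I$ and independent entries, Shcherbina [5] treats $H^\sigma$ functions, $\sigma>3/2$.

**Other models.** CLTs are known for a class of unconditional isotropic vectors [6], elliptical laws [7] and self-normalised vectors [8]. The last paper gives a necessary and sufficient tail condition for its model.

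The most general framework I know is that of Yin and Zhou [9], for real i.i.d. samples. They assume:

- a stability property of the fourth cumulant tensor, which forces $\operatorname{Var}(y^tAy)=o(p^{3/2})$ for $\|A\|\le1$;
- Rosenthal-type bounds of every order for quadratic forms;
- confinement of the spectrum with overwhelming probability.

We assume none of these, and we prove a converse.

### Hypotheses

Let $y$ be a uniformly chosen sample and $y'$ an independent copy of $y$. Fix $\kappa\ge1+\sup_n\operatorname{tr}T/n$ and put $\hat y=y\,1\{|y|^2\le\kappa n\}$. Limits involving $\varepsilon$ are required for every $\varepsilon>0$.

**(A)** consists of three conditions:

- (A1) $E[|y|^2;\,|y|^2>\kappa n]\to0$.
- (A2) For some $C,m$ and all $g$, $\operatorname{Var}(\hat y^*g(T)\hat y)\le Cn\|g\|^2_{C^m[0,\tau]}$.
- (A3) $n\,\mathbb P(|\hat y^*T^l\hat y-\operatorname{tr}T^{l+1}|>\varepsilon n)\to0$ for each integer $l\ge0$.

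**(B)** $E|\hat y^*\hat y'|^4=O(n^2)$ and $n^2\,\mathbb P(|\hat y^*\hat y'|>\varepsilon n)\to0$.

**(C)** $\sup_{\|A\|_F\le1}\operatorname{Var}(\hat y^*A\hat y)=o(n)$.

For $T=I$, (A) concerns only the length $|y|$.

### The limit

Let $\underline m$ be the Stieltjes transform of $(1-p/n)\delta_0+(p/n)\mu_n$, so that
$$z=-1/\underline m+n^{-1}\operatorname{tr}T(I+\underline mT)^{-1}.\tag{1}$$
Define
$$N(z)=\underline m(I+\underline mT)^{-1},\qquad \mathcal K=n^{-1}E\big[(\hat y\hat y^*-E\hat y\hat y^*)^{\otimes2}\big],$$
$$a_n(z,w)=n^{-1}\operatorname{tr}T^2N(z)N(w),\qquad t_{k,n}(z,w)=\operatorname{tr}\big[\big(\mathcal K\,(N(z)\otimes N(w))\big)^k\big].$$

Let $J\subset\mathbb R$ be a compact set, each neighbourhood of which contains $\operatorname{supp}\mu_n$ for large $n$. The interval used in [2] is an example. Under (A)–(C), the functions $a_n,t_{k,n}$ are eventually analytic and uniformly bounded on each compact subset of $(\mathbb C\setminus J)^2$ (Section 3). So they always converge along subsequences.

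For $f\in C_c^\infty(\mathbb R)$, let $\tilde f$ be a compactly supported extension to $\mathbb C$ with $\bar\partial\tilde f=O(|\Im z|^l)$ for every $l$. Put
$$\langle f,u\rangle=\pi^{-1}\int\bar\partial\tilde f(z)\,u(z)\,d^2z .$$
The Helffer–Sjöstrand formula says $\langle f,(x-\cdot)^{-1}\rangle=f(x)$. Suppose $u$ is analytic off $J$ and grows polynomially in $1/|\Im z|$. By Stokes' theorem, $\langle f,u\rangle$ then depends only on $f$ near $J$, and for analytic $f$ it equals $-\frac1{2\pi i}\oint fu\,dz$ around $J$.

**Theorem 1.** Assume (A), (B), (C), and pass to a subsequence along which $a_n\to a$ and $t_{k,n}\to t_k$ for all $k$. Then $|a|<1$, and
$$\Psi=\sum_{k\ge1}\frac{t_k}k-a-\frac{a^2}2,\qquad \Gamma=\Psi-\log(1-a)$$
are analytic on $(\mathbb C\setminus J)^2$. Moreover:

1. Every neighbourhood of $J$ contains the spectrum of $B$ with probability tending to one.
2. For real functions that are smooth near $J$, the $X_n(f)$ converge jointly in law to Gaussian variables $X(f)$, with
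$$EX(f)=\Big\langle f,\tfrac12\tfrac{d}{dz}\Psi(z,z)\Big\rangle,\qquad \operatorname{Cov}(X(f),X(g))=\langle f\otimes g,\partial_z\partial_w\Gamma\rangle .$$

Call a sequence *asymptotically normal* if every subsequence has a further subsequence converging in law to a centred, possibly degenerate, Gaussian.

**Theorem 2 (converse).** Let the samples be i.i.d.

1. Under (A), conditions (B) and (C) both hold if and only if $\operatorname{tr}B^2-d_n$ is asymptotically normal for some constants $d_n$.
2. If $T=I$, then (A) holds if and only if $\operatorname{tr}B-p$ is asymptotically normal.

Thus for i.i.d. isotropic samples the hypotheses of Theorem 1 are necessary and sufficient, and the two statistics $\operatorname{tr}B$, $\operatorname{tr}B^2$ decide the CLT for all smooth $f$.

**Theorem 3 (a simple criterion).** Put $\Theta(A)=y^*Ay-\operatorname{tr}TA$.

1. Conditions (A)–(C) hold, and the hats in $\mathcal K$ may be dropped, if
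$$\sup_{\|A\|\le1}E|\Theta(A)|^2=O(n),\qquad \sup_{\|A\|\le1}E\big[|\Theta(A)|^2;\,|\Theta(A)|>\varepsilon n\big]=o(n).\tag{U}$$
2. In Theorem 1, suppose also that $\operatorname{Var}(y_j^*Ay_j)\le C\operatorname{tr}(ATA^*T)$ for all $j$ and $A$. Then the CLT for $\operatorname{tr}f(B)-E\operatorname{tr}f(B)$ holds for all real $f\in H^\sigma(\mathbb R)$, $\sigma>3/2$, with the covariance extended by continuity.

Section 9 deduces the theorem of [2] without its two structural restrictions. It also covers all centred log-concave samples, and tensor models excluded by [9].

I prove the necessity of (A) only for $T=I$. I do not optimise the smoothness needed for the deterministic centring in Theorem 1.

**Method.** We show that the $k$-th Hoeffding component of $\log\det(B-z)$ is asymptotically a sum over $k$-cycles of samples. Several ingredients adapt known ideas:

- cycle expansions (Anderson–Zeitouni);
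- contraction estimates for chaos (de Jong; Nualart–Peccati);
- stability of Dyson equations through their imaginary part (Silverstein; Ajanki–Erdős–Krüger);
- exclusion of outliers through the bias (Haagerup–Thorbjørnsen; Schultz).

## 2. Reduction to bounded vectors

Assume (A1). Put $\delta_j=n^{-1}E[|y_j|^2;|y_j|^2>\kappa n]$, so that $\delta=\sum_j\delta_j\to0$. Define independent vectors $r_j$ as follows.

- With probability $1-\delta_j$, let $r_j=\hat y_j/\sqrt{n(1-\delta_j)}$.
- With probability $\delta_j$, let $r_j=v/|v|$, where $v$ has law $(n\delta_j)^{-1}|v|^21\{|v|^2>\kappa n\}\mathbb P(y_j\in dv)$.

For large $n$,
$$|r_j|^2\le K:=2\kappa,\qquad Er_jr_j^*=T/n .$$
Outside an event of probability at most $2\delta$, the matrix $\sum_jr_jr_j^*-B$ is nonnegative with trace $O(\delta)$. The ordered eigenvalues then differ by $O(\delta)$ in $\ell^1$. It therefore suffices to prove Theorem 1 for $B=\sum_j r_jr_j^*$.

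Let $\nu=\sum_j\operatorname{Law}(r_j)$, a measure of mass $n$. Unmarked integrals are with respect to $\nu$. Put
$$W(r)=rr^*-T/n,\quad W_j=W(r_j),\quad h(r,s)=\operatorname{tr}W(r)W(s)=|r^*s|^2+O(1/n),$$
$$\rho=\int(rr^*)^{\otimes2},\qquad \lambda=\sup_{\|A\|_F\le1}\int|\operatorname{tr}WA|^2 .$$
We use freely the elementary bounds
$$\|W\|_1\le C,\quad \|EW_j^2\|\le \frac Cn,\quad E|\operatorname{tr}W_jA|\le \frac Cn\|A\|_1,\quad E|u^*r_j|^2\le\frac\tau n|u|^2 .$$

The measure $\nu$ arises from $\sum_j\operatorname{Law}(\hat y_j/\sqrt n)$ by dilating and reweighting the $j$-th term by factors $1+O(\delta_j)$, and adding mass $\delta$ on the unit sphere. Hence $\rho$ and $\int W\otimes W=\rho-T\otimes T/n$ differ from their analogues for $\hat y$ by $O(\delta)$ in trace norm. We may thus take $\mathcal K=\int W\otimes W$.

Note that $\iint|r^*s|^4=\|\rho\|_F^2$ and $\int|\operatorname{tr}WA|^2=\operatorname{tr}\mathcal K(A\otimes A^*)$. By Markov's inequality, the added mass contributes $O(\delta/\varepsilon^2)$ to $\nu^{\otimes2}(|r^*s|>\varepsilon)$. So, given (A1), the remaining hypotheses are equivalent to:

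- **(A′)** $\int|\operatorname{tr}Wg(T)|^2\le C\|g\|_{C^m}^2$, and $\nu(|\operatorname{tr}WT^l|>\varepsilon)\to0$ for each $l$.
- **(B′)** $\iint|r^*s|^4=O(1)$ and $\nu^{\otimes2}(|r^*s|>\varepsilon)\to0$. Equivalently, $\|\mathcal K\|_F^2=\iint h^2=O(1)$ and $\iint|h|^3\to0$.
- **(C′)** $\lambda\to0$.

We assume these in Sections 3–6. We also use the Hilbert seminorm
$$\|A\|_\nu^2:=\int|r^*Ar|^2=\int|\operatorname{tr}WA|^2+n^{-1}|\operatorname{tr}TA|^2\le C\|A\|_F^2 .\tag{2}$$

Write $\eta=|\Im z|$. The letter $P$ denotes any bound of the form $C(|z|+1/\eta)^C$, with $C$ independent of $n$ and $z$. The symbols $O$ and $o$ refer to fixed nonreal $z$.

## 3. The deterministic equivalent

Put $b=-z\underline m$, $M=(bT-z)^{-1}$ and $e=n^{-1}\operatorname{tr}TM$. Equation (1) and its derivative give
$$N=bM,\quad b=\frac1{1+e},\quad p+z\operatorname{tr}M=n(1-b),\quad N'=\frac{N^2}{1-a_n(z,z)} .\tag{3}$$
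In particular $\operatorname{tr}M$ is the Stieltjes transform of $p\mu_n$. For $\Im z>0$ we have $\Im b\le0$, $\Im e\ge0$ and $|b|\le|z|/\eta$.

Each eigenvalue $(bt-z)^{-1}$ of $M$ preserves the upper half-plane and is asymptotic to $-1/z$. It is therefore the Stieltjes transform of a probability measure. These measures sum to $p\mu_n$, so each is supported in $\operatorname{supp}\mu_n$. Thus $M,b,N$ extend analytically off this support. With $d=\operatorname{dist}(z,\operatorname{supp}\mu_n)$, we get $\|M\|\le1/d$ and $|\Im e|\le\eta\operatorname{tr}T/(nd^2)$.

Taking imaginary parts in the definition of $e$ gives, for $\Im z>0$,
$$(1-a_n(z,\bar z))\,\Im e=\eta\, n^{-1}\operatorname{tr}TMM^* .$$
If $T=0$ then $a_n=0$. Otherwise this identity and Cauchy–Schwarz yield
$$1-a_n(z,\bar z)\ge\frac{d^2}{(\tau|b|+|z|)^2},\qquad |a_n(z,w)|^2\le a_n(z,\bar z)\,a_n(w,\bar w).\tag{4}$$

Fix a smooth function $\psi$ on $\mathbb C$ with $\psi(u)=1/u$ for $|u|\ge1$. Then $M=g(T)$ for $g(t)=d^{-1}\psi((bt-z)/d)$, and each derivative of $g$ on $[0,\tau]$ is bounded polynomially in $|z|+1/d$. So (A′) bounds $t_{1,n}$ locally off $J$. For $k\ge2$, the bound on $\|\mathcal K\|_F$ does the same for $t_{k,n}$.

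Similarly, every fixed product $A$ of the matrices $T,M,N$ satisfies
$$\int|\operatorname{tr}WA|^2\le P,\qquad \int|\operatorname{tr}WA|^3\to0 .\tag{5}$$
For the second claim, write $A=g(T)$ with $g$ bounded in $C^1$. Approximate $g$ uniformly by polynomials whose degree and coefficients are bounded in $n$. Then (A′) gives $\nu(|\operatorname{tr}WA|>\varepsilon)\to0$. This suffices because $\operatorname{tr}WA$ is bounded, both uniformly and in $L^2(\nu)$.

## 4. Cycle statistics

Let $E_j$ denote integration over $r_j$ alone, and put $\Delta_j=1-E_j$. The Hoeffding projections are $\Pi_S=\prod_{j\in S}\Delta_j\prod_{j\notin S}E_j$ for $S\subset\{1,\dots,n\}$. They are mutually orthogonal, and $\Delta_j=\sum_{S\ni j}\Pi_S$.

For $|S|=k\ge1$ define
$$\zeta_S(z)=\frac1k\sum\operatorname{tr}(W_{i_1}N\cdots W_{i_k}N),\qquad Z_k=\sum_{|S|=k}\zeta_S ,$$
where the first sum runs over the orderings of $S$. Equivalently, $\zeta_S$ is the sum, without the factor $1/k$, over orderings that start at any given $j\in S$. Note that $\overline{\zeta_S(z)}=\zeta_S(\bar z)$.

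**Lemma 4.** The $Z_k(z)$ converge jointly, with all moments, to centred Gaussian variables, and
$$EZ_k(z)Z_l(w)\to\delta_{kl}\,k^{-1}\big(t_k+1_{k\ge3}\,a^k\big)(z,w).$$
Also $\sum_jE|\Delta_jZ_k|^4\to0$. For $k\ge3$ we have $|t_k(z,w)|^2\le a(z,\bar z)^ka(w,\bar w)^k$, and $t_k=a^k$ if the samples are real.

*Proof.* We use a contraction inequality. Place tensors at the vertices of a fixed multigraph without loops, and contract along the edges through matrices of bounded norm. The result has Euclidean norm at most a constant times the product of the Euclidean norms of the tensors. To see this, merge vertices two at a time, using $\|XY\|_F\le\|X\|\,\|Y\|_F$. In the first merger, one tensor may be measured by its operator norm from the contracted indices to the others.

*Step 1: expansion.* Expand $E\prod_lZ_{k_l}(z_l)$, and partition the positions in the cycles according to equality of sample indices. No block meets a cycle twice, and partitions with a singleton contribute zero.

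Suppose a block contains $u$ positions from cycles of length one and $q$ other positions. If its sample index is $j$, it carries the tensor
$$\mathcal T^j=E[\xi(r_j)W_j^{\otimes q}],$$
where $\xi$ is a product of $u$ bounded factors $\operatorname{tr}WN(z_l)$. The partition contributes the contraction of these tensors along the longer cycles, summed over assignments of distinct indices to the blocks.

*Step 2: norms.* Put $\mathcal T=\sum_j\mathcal T^j$. Then $\|\mathcal T\|_F^2=\iint\xi(r)\overline{\xi(s)}h(r,s)^q$. This is $O(1)$ when $(u,q)$ is $(2,0)$ or $(0,2)$. In every other case it tends to zero:

- for $q\ge3$ it is at most $C\iint|h|^3$;
- for $q=2$, $u\ge1$ it is at most $\iint|\xi(r)|^2h^2\le C\lambda\int|\xi|^2$;
- for $q=1$, $u\ge1$ it is at most $\lambda\int|\xi|^2$;
- for $q=0$, $u\ge3$ we use (5).

In all cases $\sum_j\|\mathcal T^j\|_F^2\to0$. Indeed, let $h_j=h(r_j,r_j')$, with $r_j'$ an independent copy of $r_j$. Then $E[|h_j|\mid r_j]\le C/n$. For $q\ge2$ the sum is at most
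$$C\sum_jEh_j^2\le C\Big(\sum_jE|h_j|\Big)^{1/2}\Big(\iint|h|^3\Big)^{1/2}\to0 .$$
For $q=1$ it is at most $Cn^{-1}\int|\xi|^2$. For $q=0$ it is at most $\int|\xi|^2$, which tends to zero by (5) since $u\ge2$.

*Step 3: distinctness.* Remove the requirement of distinct indices by inclusion–exclusion. In each correction term, some group of at least two blocks shares one index. Contract the edges inside each group. A group of at least two blocks gives a tensor of norm at most $C\sum_j\prod_v\|\mathcal T_v^j\|_F\to0$, the product being over its blocks. So the corrections vanish, and each block simply carries $\mathcal T$.

By Step 2, only blocks of types $(2,0)$ and $(0,2)$ survive. The sum $\sum_jE|\Delta_jZ_k|^4$ consists of partitions having a block of size four, so it tends to zero.

*Step 4: pairings.* Blocks of type $(0,2)$ carry $\mathcal K$. Its operator norm from the two indices of one factor $W$ to the other two is at most $\lambda$.

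Its operator norm from one index to the other three also tends to zero. Indeed, for a unit vector $x$,
$$\Big\|\int(rr^*x)\otimes rr^*\Big\|_F^2\le\iint|r^*x|^2|r^*s|^3\le C\varepsilon+C\nu^{\otimes2}(|r^*s|>\varepsilon),$$
while $\|Tx\otimes T\|_F/n\to0$. The other indices follow by symmetry and conjugation.

A diagram therefore vanishes in the limit unless each edge of each cycle is parallel to an edge of another cycle. Every vertex lies on exactly two cycles, so this other cycle is the same all along. Hence the cycles fall into pairs that coincide as unoriented cycles. This is Wick's formula, and it proves the Gaussian convergence.

*Step 5: values.* Two $k$-cycles have $k$ matchings that preserve orientation, each with value $t_{k,n}$. For $k\ge3$ there are also $k$ reversing matchings. Transposing the second trace shows that each has value
$$\operatorname{tr}\big[\big(\mathcal K'(N(z)\otimes N(w)^t)\big)^k\big],\qquad \mathcal K'=\int W\otimes W^t .$$
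Since $r\otimes\bar r=\operatorname{vec}W+\operatorname{vec}T/n$,
$$\mathcal K'=\frac{\operatorname{vec}T(\operatorname{vec}T)^*}n+\Big[\int\operatorname{vec}W(\operatorname{vec}W)^*-\frac{T\otimes T^t}n\Big].$$
The first term has rank one and bounded norm. The bracket has operator norm $o(1)$ and Frobenius norm $O(1)$. For $k\ge3$ the value is thus $a_n(z,w)^k+o(1)$. For real samples the two kinds of matching have the same value.

Finally, $t_{k,n}$ is the $\nu^{\otimes k}$-integral of a product of two cycle traces. The integral of the squared modulus of one trace is the reversed value at $(z,\bar z)$. Cauchy–Schwarz gives the bound on $t_k$. ∎

By (4) and continuity, the series for $\Psi$ converges locally uniformly off $J$, and
$$\Gamma(z,w)=\sum_k\lim_nEZ_k(z)Z_k(w).\tag{6}$$

## 5. A priori bounds

Let $G=(B-z)^{-1}$, $\bar G=EG$, $G_j=(B-r_jr_j^*-z)^{-1}$ and $\beta_j=(1+r_j^*G_jr_j)^{-1}$. By conjugation we may take $\Im z>0$. Since $\Im(zG_j)\ge0$, we have $|\beta_j|\le|z|/\eta$. The rank-one formula gives
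$$G-G_j=-\beta_jG_jr_jr_j^*G_j,\qquad r_j^*G=\beta_jr_j^*G_j,\qquad\|E_jG-G_j\|\le P/n .\tag{7}$$
Let $R$ be the matrix with columns $r_j$. For any scalars $c_j$,
$$\Big\|\sum_jc_jr_jr_j^*G\Big\|_F\le\|R\operatorname{diag}(c)\|_F\,\|G^*BG\|^{1/2}\le P\Big(\sum_j|c_j|^2\Big)^{1/2}.\tag{8}$$
If $Y$ is a random matrix and $\varphi(r,Y)$ is linear in $Y$, independence and Jensen's inequality give
$$\sum_jE|\varphi(r_j,E_jY)|^2\le E\int|\varphi(r,Y)|^2 .\tag{9}$$

**Lemma 5.** For deterministic $A$, $\ \sum_S|S|\,E\|(\Pi_SG)A\|_\nu^2\le P\|A\|^2$.

*Proof.* The left side equals $\sum_jE\|(\Delta_jG)A\|_\nu^2$, which is at most $\sum_jE\|(G-G_j)A\|_\nu^2$. By (7) and Cauchy–Schwarz, it suffices to prove, at $z$ and at $\bar z$, that
$$\sum_jE\int|s^*DG_jr_j|^4\,d\nu(s)\le P\qquad\text{for deterministic }\|D\|\le1 .$$
Replace $r_j$ by an independent copy $r_j'$, and write $G_j=G+\beta_jG_jr_jr_j^*G_j$. The first summand contributes at most $P$, because for every matrix $Y$,
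$$\iint|s^*Yr|^4=\operatorname{tr}\big(\rho\,Y^{\otimes2}\rho\,Y^{*\otimes2}\big)\le\|Y\|^4\|\rho\|_F^2 .$$
Since $\int|s^*x|^4\,d\nu(s)\le C|x|^4$, the second contributes at most $P\sum_jE|r_j^*G_jr_j'|^2\le P$. ∎

Together with (7) and (9), this gives
$$\sum_jE|r_j^*(G_j-\bar G)Ar_j|^2\le P\|A\|^2 .\tag{10}$$
Define
$$\phi_j(A)=r_j^*G_jAr_j-n^{-1}\operatorname{tr}TMA,\qquad \phi_j=\phi_j(I)=\beta_j^{-1}-b^{-1}.$$

**Lemma 6.** $\sum_jE|\phi_j|^2\le P$.

*Proof.* Put $g(r)=r^*\bar Gr$ and $\gamma=1/(1+g)$. Then $\Im g\ge0$ and $|\gamma|\le|z|/\eta$. By (10), it suffices to bound $v=g-e$ in $L^2(\nu)$.

*An approximate equation.* Let $\psi_j=r_j^*(G_j-\bar G)r_j$ and $\Sigma=\int\gamma(s)ss^*$. Since $\beta_j=\gamma(r_j)(1-\psi_j\beta_j)$,
$$I+z\bar G=E[BG]=\sum_jE[\gamma(r_j)r_jr_j^*]\,EG_j-E\sum_j\gamma(r_j)\psi_jr_jr_j^*G .$$
By (7), (8) and (10), $\|(\Sigma-z)\bar G-I\|_F\le P$. As $\Im\Sigma\le0$, the matrix $H=(\Sigma-z)^{-1}$ has norm at most $1/\eta$. Hence $\|\bar G-H\|_F\le P$.

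By (2) and (5), both $g(r)-r^*Hr$ and $r^*Mr-e$ have $L^2(\nu)$ norm at most $P$. Put $\theta=\eta^3/(\tau|z|^2)$. Let $\Omega$ be the subset of $\{|r|^2\le K\}$ where both have modulus at most $\theta/2$. Then $\nu(\Omega^c)\le P$.

The resolvent identity reads $H-M=\int b\gamma(s)v(s)Hss^*M$. The part of this integral over $\Omega^c$ has Frobenius norm at most $P$. Thus $w=|b\gamma|^{1/2}|v|$ satisfies
$$w(r)\le w_0(r)+\int_\Omega\sqrt{F_1(r,s)F_2(r,s)}\,w(s)\,d\nu(s),\qquad\|w_0\|_{L^2(\nu)}\le P,\tag{11}$$
where $F_1(r,s)=|\gamma(r)\gamma(s)|\,|r^*Hs|^2$ and $F_2(r,s)=|b|^2|s^*Mr|^2$.

*Stability.* The choice of $\theta$ ensures that
$$\eta-\Im\Sigma\ge\int|\gamma(s)|^2(\Im g(s)+\theta)\,ss^* .$$
Also $\Im H=H(\eta-\Im\Sigma)H^*=H^*(\eta-\Im\Sigma)H$. Put $u_1=|\gamma|(\Im g+\theta)$ and $\varkappa=\theta/(2K/\eta+2\theta)$. For $r\in\Omega$,
$$\int F_1(r,s)u_1(s)\,d\nu(s)\le|\gamma(r)|\,\Im(r^*Hr)\le|\gamma(r)|\big(\Im g(r)+\tfrac\theta2\big)\le(1-\varkappa)u_1(r).$$
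The same holds for the transposed kernel. Replacing $(g,\gamma,H)$ by $(e,b,M)$ gives both inequalities for $F_2$, with $u_2=|b|(\Im e+\theta)$.

By Cauchy–Schwarz, Schur's test applies to $\sqrt{F_1F_2}$ with weight $\sqrt{u_1u_2}$. So this kernel has norm at most $1-\varkappa$ on $L^2(\Omega,\nu)$, and (11) gives $\|w\|_{L^2(\Omega)}\le P$. Finally $|b\gamma|^{-1}$, $|v|$ and $\nu(\Omega^c)$ are all at most $P$, so $\|v\|_{L^2(\nu)}\le P$. ∎

## 6. Proof of Theorem 1

### Step 1: the bias is bounded

From $G-M=M(bT-B)G$ and $\beta_j=b-b\phi_j\beta_j$ we obtain
$$G=M-N\sum_jW_jG_j+\mathcal E,\qquad \mathcal E=N\sum_j\Big[\frac Tn(G-G_j)+\phi_jr_jr_j^*G\Big].\tag{12}$$
By (7), (8) and Lemma 6, $E\|\mathcal E\|_F^2\le P$. In particular $\|\bar G-M\|_F\le P$. With (2), (5) and (10), this gives
$$\sum_jE|\phi_j(A)|^2\le P\qquad\text{for }A\in\{I,N,TN\}.\tag{13}$$

Put $\mathfrak d=\operatorname{tr}(\bar G-M)$. Comparing $p+z\operatorname{tr}G=\sum_j(1-\beta_j)$ with (3) gives $z\mathfrak d=b\sum_jE\beta_j\phi_j$. So for $A\in\{I,T\}$, (12) yields
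$$\operatorname{tr}A(\bar G-M)=\frac1n\sum_jE\operatorname{tr}ANT(G-G_j)+\frac{z\mathfrak d}n\operatorname{tr}ATM^2+\sum_jE\beta_j\phi_j\phi_j(AN).\tag{14}$$
Since $zM=NT-I$, we have $1-\frac zn\operatorname{tr}TM^2=(1-a_n(z,z))/b$. The case $A=I$ therefore becomes
$$(1-a_n(z,z))\,\mathfrak d=\frac bn\sum_jE\operatorname{tr}NT(G-G_j)+b\sum_jE\beta_j\phi_j\phi_j(N).\tag{15}$$
By (4) and (13), $|\mathfrak d|\le P$. Then (14) gives $|\operatorname{tr}T(\bar G-M)|\le P$.

### Step 2: the conditional means are negligible

We claim that
$$\sum_jE|E_j\phi_j|^2\to0 .\tag{16}$$
Since $E_j\phi_j=n^{-1}\operatorname{tr}T(G-M)+O(1/n)$, it remains to show $\operatorname{Var}(\operatorname{tr}TG)=o(n)$. By (7),
$$\Delta_j\operatorname{tr}TG=-b\operatorname{tr}(W_jG_jTG_j)+\Delta_jO(|\phi_j|).$$
The matrix $G_jTG_j-E_j[GTG]$ is independent of $r_j$ and has bounded trace norm. Its trace against $W_j$ is bounded and has first absolute moment $O(1/n)$, hence second moment $O(1/n)$. The Efron–Stein inequality, Lemma 6 and (9) now give
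$$\operatorname{Var}(\operatorname{tr}TG)\le O(1)+O(\lambda)\,E\|GTG\|_F^2=o(n).$$

### Step 3: Hoeffding components of the resolvent

Define $V_\emptyset=N$ and $V_S=N\sum_{j\in S}W_jV_{S\setminus j}$. Then $\zeta_S=\operatorname{tr}W_jV_{S\setminus j}$ for each $j\in S$. Put $\mathcal R_S=b\,\Pi_SG-(-1)^{|S|}V_S$, which lies in the range of $\Pi_S$. We claim that for each fixed $k$,
$$\sum_{|S|=k}E\|\mathcal R_S\|_F^2=O(1).\tag{17}$$

The case $k=0$ was shown in Step 1. Put $D_j=E_jG-G_j$. Applying $\Pi_S$ to (12) for $S\neq\emptyset$ gives
$$\mathcal R_S=-N\sum_{j\in S}W_j\big(\mathcal R_{S\setminus j}-b\,\Pi_{S\setminus j}D_j\big)+b\,\Pi_S\mathcal E .$$
If $Y$ is independent of $r_j$, then $E\|W_jY\|_F^2\le Cn^{-1}E\|Y\|_F^2$. So the sum in (17) is at most a constant times
$$\sum_{|S|=k-1}E\|\mathcal R_S\|_F^2+\frac1n\sum_jE\|D_j\|_F^2+E\|\mathcal E\|_F^2 .$$
This proves (17) by induction.

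For $A\in\{I,N\}$ and an integer $L\geq1$, put
$$\omega_j(A)=b\,\Delta_j\phi_j(A)=b\operatorname{tr}W_jG_jA,\qquad \omega_j^L(A)=\sum_{S\not\ni j,\ |S|<L}(-1)^{|S|}\operatorname{tr}W_jV_SA .$$
By (7), their difference is $\operatorname{tr}(W_j(E_jY)A)+O(1/n)$, where
$$Y=\sum_{|S|<L}\mathcal R_S+b\sum_{|S|\ge L}\Pi_SG .$$
Apply (9). The first part of $Y$ contributes $O(\lambda)$ by (17). The second contributes at most $P/L$ by (2) and Lemma 5. Hence
$$\limsup_n\sum_jE|\omega_j(A)-\omega_j^L(A)|^2\le P/L .\tag{18}$$

Observe that $\omega_j^L(I)=\Delta_jF^L$, where $F^L=\sum_{k\le L}(-1)^{k-1}Z_k$. Since $|b\phi_j|\le P$,
$$|b\phi_j|^4\le16|\Delta_jF^L|^4+P\,|b\phi_j-\Delta_jF^L|^2 .$$
Use Lemma 4, (16) and (18), and let $L\to\infty$. This gives
$$\sum_jE|\phi_j|^4\to0 .\tag{19}$$

### Step 4: fluctuations

Let $F(z)=\operatorname{tr}\log(B-z)-E\operatorname{tr}\log(B-z)$. Then $\Delta_jF=\Delta_j\log(1+e+\phi_j)$. The segment from $1+e$ to $1+e+\phi_j$ lies in the half-plane $\{u:\Im(zu)\ge\eta\}$. There the logarithm is analytic and $|u|\ge\eta/|z|$.

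Efron–Stein and Lemma 6 therefore give $E|F|^2\le P$. Taylor's formula gives
$$\Delta_jF=\omega_j(I)+\Delta_jO(|\phi_j|^2).$$
By (18), (19) and Efron–Stein, $\limsup_nE|F-F^L|^2\le P/L$. Lemma 4 and (6) now show that the finite-dimensional laws of $F$ converge, with second moments, to those of a centred Gaussian field with $EF(z)F(w)=\Gamma(z,w)$.

We have $\operatorname{tr}G-E\operatorname{tr}G=-F'$. By Cauchy's estimates, $E|F'|^2\le P$, and difference quotients of $F$ approximate $F'$ in $L^2$ uniformly in $n$. So $F'$ also has a Gaussian limit, with covariance $\partial_z\partial_w\Gamma$.

### Step 5: the mean

We evaluate the two terms on the right of (15).

By (7), $b(G-G_j)=-(1+b\phi_j)Gr_jr_j^*G$. By Lemma 6, the first term is $-n^{-1}E\operatorname{tr}(NTGBG)+o(1)$. Now $GBG=(zG)'$ and $(zM)'=TN'$. Cauchy's estimate and $\|\bar G-M\|_F\le P$ show that this term equals
$$-n^{-1}\operatorname{tr}T^2NN'+o(1)=-\tfrac12\tfrac d{dz}a_n(z,z)+o(1).$$

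By (13) and (19), the second term is $b^2\sum_jE\phi_j\phi_j(N)+o(1)$. By (13) and (16), this is $\sum_jE\omega_j(I)\omega_j(N)+o(1)$. The formula for $N'$ in (3) gives
$$\sum_{j\in S}\operatorname{tr}(W_jV_{S\setminus j}N)=(1-a_n(z,z))\,\zeta_S'(z).$$
By orthogonality,
$$\sum_jE\omega_j^L(I)\omega_j^L(N)=(1-a_n(z,z))\sum_{k\le L}EZ_k(z)Z_k'(z).$$
The functions $EZ_k(z)Z_k(w)$ are analytic, and the proof of Lemma 4 bounds them locally uniformly. So their derivatives converge as well. Let $n\to\infty$ and then $L\to\infty$, using (6), (18) and the symmetry of $\Gamma$. We obtain
$$\mathfrak d(z)\to\tfrac12\tfrac d{dz}\big[\log(1-a(z,z))+\Gamma(z,z)\big]=\tfrac12\tfrac d{dz}\Psi(z,z).$$

### Step 6: test functions and outliers

For $f\in C_c^\infty$ we have $X_n(f)=\langle f,\mathfrak d-F'\rangle$. The function $\mathfrak d-F'$ and its derivative have $L^2$ norm at most $P$, while $\bar\partial\tilde f$ vanishes to every order on the real axis. The integral is therefore approximated in $L^2$, uniformly in $n$, by finite Riemann sums over nonreal points. This proves assertion 2 for such $f$, together with convergence of the means.

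Given a neighbourhood of $J$, take a smooth $0\le\chi\le1$, compactly supported in it and equal to $1$ near $J$. For large $n$,
$$E\operatorname{tr}(1-\chi)(B)=-EX_n(\chi)\to\frac1{4\pi i}\oint\frac d{dz}\Psi(z,z)\,dz=0,$$
because $\Psi$ is single-valued off $J$. This proves assertion 1. Multiplying by a cutoff then gives assertion 2 in general. ∎

## 7. Proof of Theorem 2

**Part 2.** We have $\operatorname{tr}B-p=\sum_j\xi_j$, where the $\xi_j=(|y_j|^2-p)/n$ are i.i.d., centred and uniformly bounded below. Either side of the equivalence forces $\xi_1\to0$ in probability; for asymptotic normality, take logarithms of characteristic functions.

By the classical normal convergence criterion [10, Theorem 5.15], asymptotic normality is equivalent to
$$n\mathbb P(|\xi_1|>\varepsilon)\to0,\qquad nE[\xi_1;|\xi_1|\le1]\to0,\qquad n\operatorname{Var}(\xi_11\{|\xi_1|\le1\})=O(1).$$
Given the first condition, the second is equivalent to (A1), because $E\xi_1=0$ and $\xi_1$ is bounded below. The third is then equivalent to (A2). Given (A1), the first is equivalent to (A3).

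**Part 1.** If (B) and (C) hold, apply Theorem 1 and take $d_n$ to be a median of $\operatorname{tr}B^2$.

For the converse, we may use the bounded model of Section 2. Indeed, with probability tending to one it multiplies $B$ by $1+o(1/n)$, and in that model $E\operatorname{tr}B^2=O(n)$. Write
$$\operatorname{tr}B^2-E\operatorname{tr}B^2=U_1+U_2,\qquad U_1=\sum_j\ell(r_j),\quad U_2=\sum_{i\ne j}h(r_i,r_j),$$
where $\ell$ is the centred version of $|r|^4+2(1-1/n)r^*Tr$. By (A′), $\int\ell^2=O(1)$ and $\int|\ell|^3\to0$. In particular $U_1$ is tight.

Put $\Lambda^2=\iint h^2$, so that $EU_2^2=2(1-1/n)\Lambda^2$. Expand $EU_2^4$ as in Step 1 of Lemma 4. In the i.i.d. case, distinctness of indices only multiplies each term by a factor at most one. There are at most four blocks, and each carries a tensor $\int W^{\otimes q}$ with $q\ge2$, of norm at most $C\Lambda$. The contraction inequality gives $EU_2^4\le C(1+\Lambda^4)$.

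The difference of two independent copies of $U_2$ is tight. The Paley–Zygmund inequality therefore forces $\Lambda=O(1)$. So $U_1+U_2$ is centred and bounded in $L^4$, and its limit points are Gaussian. Hence $E(U_1+U_2)^3\to0$.

Let $\mathcal L$ be the nonnegative operator $A\mapsto\int W\operatorname{tr}(WA)$, whose norm is $\lambda$. Direct expansion gives
$$E(U_1+U_2)^3=\int\ell^3+12\iint\ell(r)h^2+6\Big\|\int\ell W\Big\|_F^2+4\iint h^3+8\operatorname{tr}\mathcal L^3+o(1).$$
The first term tends to zero. So does the second: since $\int h(r,s)^2\,d\nu(s)\le C$, its modulus is at most $C\varepsilon+C\nu(|\ell|>\varepsilon)$. The third term is nonnegative. Since $h\ge-C/n$, we have $\iint h^3=\iint|h|^3+O(1/n)$. Finally $\operatorname{tr}\mathcal L^3\ge\lambda^3$.

It follows that $\iint|h|^3\to0$ and $\lambda\to0$. With $\Lambda=O(1)$, these are (B′) and (C′). ∎

## 8. Proof of Theorem 3

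**Part 1.** On the event $|y|^2>\kappa n$ we have $\Theta(I)>n$ and $|y|^2\le\kappa\Theta(I)$. So (U) gives $E[|y|^4;|y|^2>\kappa n]=o(n)$. This implies (A1), and shows that dropping the hats changes $\mathcal K$ by $o(1)$ in trace norm. In the bounded model we get
$$\sup_{\|A\|\le1}\int|\operatorname{tr}WA|^2\le C,\qquad \sup_{\|A\|\le1}\nu(|\operatorname{tr}WA|>\varepsilon)\to0 .\tag{20}$$
This contains (A′).

*Proof of (C′).* Let $\|A\|_F\le1$. Split the singular values at a level $\theta$, so that $A=A_1+A_2$ with $\|A_1\|\le\theta$, $\|A_2\|\le1$ and $\|A_2\|_1\le1/\theta$. Since $\int|\operatorname{tr}WA_2|\le C/\theta$, (20) gives $\lambda\le C\theta^2+C\varepsilon/\theta+o(1)$. Let $\varepsilon\to0$ and then $\theta\to0$.

*First half of (B′).* We use the noncommutative little Grothendieck inequality [11]. For a linear map $u$ from a $C^*$-algebra to a Hilbert space, there are states $\varphi_1,\varphi_2$ such that
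$$\|uA\|^2\le\|u\|^2\big(\varphi_1(A^*A)+\varphi_2(AA^*)\big)\quad\text{for all }A.$$
Apply this to $uA=\operatorname{tr}WA\in L^2(\nu)$ with $A=W(s)$, and integrate in $s$. This gives $\iint h^2\le C\|\int W^2\|\le C$.

*Second half of (B′).* Fix $\varepsilon$, and split the indices into $O(1/\theta)$ sets $\mathcal I$ of size at most $\theta n$, with $\theta$ small in terms of $\varepsilon$. Put $B_{\mathcal I}=\sum_{j\in\mathcal I}r_jr_j^*$ and $A=B_{\mathcal I}(I+B_{\mathcal I})^{-1}$. Then $\|A\|\le1$ and $\operatorname{tr}A\le K\theta n$. By operator monotonicity, $A\ge r_jr_j^*/(1+K)$ for $j\in\mathcal I$.

If $\max_{j\in\mathcal I}|s^*r_j|>\varepsilon$, it follows that
$$\operatorname{tr}W(s)A\ge\varepsilon^2/(1+K)-\tau K\theta>0 .$$
So (20) gives $\int\mathbb P(\max_{j\in\mathcal I}|s^*r_j|>\varepsilon)\,d\nu(s)\to0$. Put $\pi(s)=\sum_{j\in\mathcal I}\mathbb P(|s^*r_j|>\varepsilon)$, so that $\pi(s)\le K\tau\theta/\varepsilon^2\le1$. By independence, the integrand is at least $\pi(s)/2$. Summing over the sets $\mathcal I$ completes (B′).

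**Part 2.** We follow Shcherbina's strategy [5]. By Theorem 1 and the density of $C_c^\infty$, it suffices to prove
$$\operatorname{Var}\operatorname{tr}f(B)\le C\|f\|_{H^\sigma}^2 .\tag{21}$$
Here take $r_j=y_j/\sqrt n$, without truncation, and $B_j=B-r_jr_j^*$.

Let $\xi(x)$ be the number of eigenvalues of $B$ above $x$ minus that of $B_j$. Then $\operatorname{tr}f(B)-\operatorname{tr}f(B_j)=\int f'\xi\,dx$. For $\Phi(z)=1+r_j^*G_jr_j$ we have $\arg\Phi(x+i\eta)=\pi(\mathsf P_\eta*\xi)(x)$, where $\mathsf P_\eta$ is the Poisson kernel.

Diagonalising $B_j$, we can write $\Phi_0=E_j\Phi$ as $1+v^*G_jv$, where $v$ depends only on $B_j$ and $|v|^2=\operatorname{tr}T/n$. Let $\xi_0$ be the function defined like $\xi$, with $v$ in place of $r_j$. We have
$$|\arg\Phi-\arg\Phi_0|\le\pi|\Phi/\Phi_0-1|,\qquad E_j|\Phi-\Phi_0|^2\le\frac C{n^2}\operatorname{tr}G_jTG_j^*T\le\frac{C}{n\eta}\Im\Phi_0 .$$
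Moreover $1-1/\Phi_0=v^*(B_j+vv^*-z)^{-1}v$. Hence
$$E_j\|\mathsf P_\eta*(\xi-\xi_0)\|_{L^2(\mathbb R)}^2\le\frac C{n\eta}\int_{\mathbb R}\Im\frac{-1}{\Phi_0(x+i\eta)}\,dx\le\frac C{n\eta}.$$
Multiply by $\eta^{2\sigma-3}$ and integrate over $0<\eta<1$. Since $\sigma>3/2$, Plancherel's theorem gives $E\|\xi-\xi_0\|_{H^{1-\sigma}}^2\le C/n$. As $\xi_0$ does not depend on $r_j$, duality and Efron–Stein give (21). ∎

## 9. Consequences

### The model of [2], with no restriction on $Q$

Let $y_j=Qx_j$, where $Q$ has bounded norm and finitely or countably many columns $q_i$. Let the $x_{ij}$ be independent and standardised, with common values of $Ex^2$ and $E|x|^4$. Put $\alpha_x=|Ex^2|^2$ and $\beta_x=E|x|^4-\alpha_x-2$. Assume
$$n^{-2}\sum_{i,j}|q_i|^4E\big[|x_{ij}|^4;\,|q_i||x_{ij}|>\varepsilon\sqrt n\big]\to0 .$$
This follows from Assumption (d) of [2], since the $|q_i|$ are bounded.

The variance bound in Theorem 3(2) is standard. To check (U), put $D=Q^*AQ$ with $\|A\|\le1$, so that $|D_{ii}|\le|q_i|^2$ and $\|D\|_F^2=O(n)$. Write $\Theta(A)=\Theta'+\Theta''$, where $\Theta''$ is the centred version of $\sum_iD_{ii}|x_i|^21\{|q_i||x_i|>\theta\sqrt n\}$. Then $E|\Theta''|^2=o(n)$. The Rosenthal and Burkholder inequalities give $E|\Theta'|^4\le C(n^2+\theta^4n^3)$. Since
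$$|\Theta|^21\{|\Theta|>\varepsilon n\}\le4|\Theta''|^2+16|\Theta'|^4/(\varepsilon n)^2,$$
letting $\theta\to0$ proves (U).

With $\mathsf F$ the flip on $\mathbb C^p\otimes\mathbb C^p$ and $v=\sum_iq_i\otimes q_i$,
$$\mathcal K=\frac{(T\otimes T)\mathsf F}n+\frac{\alpha_x}nvv^*+\frac{\beta_x}n\sum_i(q_iq_i^*)^{\otimes2}.$$
The first term has operator norm $O(1/n)$, the second has rank one, and the third has Frobenius norm $O(n^{-1/2})$. Let $\tilde a$ and $\hat a$ be the subsequential limits of
$$\frac1n\sum_{i,l}(q_i^*N(z)q_l)(q_i^*N(w)q_l)\qquad\text{and}\qquad\frac1n\sum_i(q_i^*N(z)q_i)(q_i^*N(w)q_i).$$
Then $t_1=a+\alpha_x\tilde a+\beta_x\hat a$, $t_2=a^2+(\alpha_x\tilde a)^2$, and $t_k=(\alpha_x\tilde a)^k$ for $k\ge3$. Therefore
$$\Psi=-\log(1-\alpha_x\tilde a)+\beta_x\hat a .$$
If $Q$ is real then $\tilde a=a$, and if $Q^*Q$ is diagonal then $\hat a=a$. This recovers Theorem 3.1 of [2], and removes its Assumptions (e) and (f) and the analyticity of $f$.

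### All centred log-concave samples

Letwin [12] proved $\operatorname{Var}(x^tAx)\le8\|A\|_F^2$ for isotropic log-concave $x$ and symmetric $A$. The $L^4$ and $L^2$ norms of a quadratic polynomial in $x$ are comparable, with an absolute constant [13]. So for centred log-concave samples, $E|\Theta(A)|^4=O(n^2)$ uniformly in $\|A\|\le1$. Theorem 1 and both parts of Theorem 3 apply, without the symmetry and fourth-moment assumptions of [6].

### Real isotropic samples

Assume (A)–(C), with real samples, $T=I$ and $p/n\to c>0$. Put
$$v_1=\lim p^{-1}\operatorname{Var}|\hat y|^2,\qquad v_2=\lim p^{-2}E(\hat y^t\hat y')^4 .$$
Then $t_1=v_1a$, $t_2=(v_2-1)a^2$, and $t_k=a^k$ for $k\ge3$. The limit thus depends on the law of the samples through only two numbers:
$$\Psi=-\log(1-a)+(v_1-2)\,a+\tfrac12(v_2-3)\,a^2 .$$
The last term vanishes in the linear model above.

**Tensor products.** Let $y=\sqrt p\,u_1\otimes\dots\otimes u_q$, where $q\ge2$ is fixed, $p=d^q$, and the $u_i$ are independent and uniform on the unit sphere of $\mathbb R^d$.

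Here $v_1=0$, $v_2=3^q$ and $E(y^ty')^6=O(p^3)$, so (A) and (B) hold. The map $A\mapsto E[uu^t\,u^tAu]$ has eigenvalue $1/d$ on the identity, and its other eigenvalues are $2/(d(d+2))$ and $0$. So the supremum in (C) is $2p/(d+2)=o(n)$, and Theorem 1 applies.

However, take $A=D\otimes I$ with $D$ a traceless diagonal sign matrix ($d$ even). Then $\operatorname{Var}(y^tAy)=2p^2/(d+2)$, which is not $o(p^{3/2})$. This model therefore lies outside [9].

**Four moments do not decide the CLT.** Let the samples be i.i.d., with four-wise independent uniform signs as coordinates. Then (A), (C) and the first half of (B) hold. By Theorems 1 and 2, the CLT holds exactly when $n^2\mathbb P(|y^ty'|>\varepsilon n)\to0$ for every $\varepsilon>0$.

For six-wise independent signs this follows from Markov's inequality. It fails when $y$ takes only $O(p^2)$ values, because then $\mathbb P(y=y')\ge c'p^{-2}$ for some $c'>0$. Duals of double-error-correcting BCH codes give such vectors, although all their moments up to order four agree with those of independent signs.

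## References

1. Z. D. Bai, J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004), 553–605.
2. S. Zheng, Z. D. Bai, J. Yao, H. Zhu, CLT for linear spectral statistics of large dimensional sample covariance matrices with dependent data, arXiv:1708.03749.
3. J. Najim, J. Yao, Gaussian fluctuations for linear spectral statistics of large random covariance matrices, *Ann. Appl. Probab.* 26 (2016); arXiv:1309.3728.
4. J. Ren, X. Han, Q. Yang, Y. Chen, Central limit theorem for linear spectral statistics of high-dimensional separable covariance matrices under general conditions, arXiv:2612.01336.
5. M. Shcherbina, Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices, *J. Math. Phys. Anal. Geom.* 7 (2011).
6. O. Guédon, A. Lytova, A. Pajor, L. Pastur, The central limit theorem for linear eigenvalue statistics of the sum of independent matrices of rank one, arXiv:1310.2506.
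7. J. Hu, W. Li, Z. Liu, W. Zhou, High-dimensional covariance matrices in elliptical distributions with application to spherical test, *Ann. Statist.* 47 (2019).
8. Y. Li, G. Pan, J. Xie, W. Zhou, Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices, arXiv:2409.12536.
9. Y. Yin, W. Zhou, The geometry of spectral fluctuations: on near-optimal conditions for universal Gaussian CLTs, with statistical applications, arXiv:2605.11372.
10. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
11. U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, *Adv. Math.* 56 (1985), sharpening G. Pisier, *J. Funct. Anal.* 29 (1978).
12. B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164, Theorem 1.2.
13. A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001), Theorem 7.
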